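\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rJ}{\mathrm{J}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\col}[1]{\binom{#1}{1}}
\newcommand{\wto}{\rightharpoonup}
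\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Exact integrable discretisations of the noncommutative NLS equation over $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darboux transformations turn the noncommutative nonlinear Schr\"odinger (NLS) equation into lattice systems of Adler--Yamilov type. We prove that, for Hermitian fields of finite mass with values in an arbitrary $C^*$-algebra, this discretisation loses no information. A chain of B\"acklund transformations, evaluated at a single point, defines a mass-preserving homeomorphism between square integrable potentials and square summable sequences, if and only if its parameters violate the Blaschke condition at both ends of the chain. This holds for all data in the defocusing case, and below a sharp mass threshold in the focusing case. We also prove that the NLS equation is globally well posed in the same class. Consequently, every finite-mass solution of the associated lattice system comes from exactly one global solution of the NLS equation, and the continuum limit holds in norm.
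\end{abstract}

\noindent\textbf{Mathematics Subject Classification 2020:} 35Q55, 37K35, 37K60, 46L08.

\noindent\textbf{Keywords:} Darboux transformations, B\"acklund transformations, noncommutative NLS equation, noncommutative Adler--Yamilov system, nonlinear Parseval identity, $C^*$-algebras.

\section{Introduction}

Many integrable lattice equations arise as superposition principles for B\"acklund transformations of integrable partial differential equations. The construction is algebraic, and for this reason it carries over to fields which do not commute. It passes from the continuous equation to the lattice, and it leaves open whether one can come back. Does the lattice determine the continuous solution, and does every solution of the lattice arise in this way?

In this paper, we answer both questions for the noncommutative NLS system \cite{OS}
\[
p_t=\tfrac12p_{xx}-4pqp,\qquad q_t=-\tfrac12q_{xx}+4qpq .
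\]
Konstantinou-Rizos and Xenitidis \cite{KRX} discretised this system by means of the Darboux matrix
\[
\mathrm M(p,q;a)=\begin{pmatrix}\lambda+a+pq&p\\ q&1\end{pmatrix},
\]
and obtained a noncommutative version of the Adler--Yamilov system \cite{AY,SPS}, namely
\begin{equation}\label{AY}
p_{01}=p_{10}-(a-b)\,p\,(1+q_{11}p)^{-1},\qquad q_{01}=q_{10}+(a-b)(1+q_{11}p)^{-1}q_{11},
\end{equation}
with central parameters $a=a(n)$ and $b=b(m)$. We impose the Hermitian reduction $q=-\sigma p^*$, $\sigma=\pm1$. After rescaling $x$ and passing to imaginary time, the NLS system becomes
\begin{equation}\label{NLS}
iu_t+u_{xx}+2\sigma\,uu^*u=0,
\end{equation}
which is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. The field $u$ takes values in an arbitrary unital $C^*$-algebra.

Our main result is that the discretisation is \emph{exact}. A chain of B\"acklund transformations of $u$ is a diagonal of Adler--Yamilov squares. The values of $p$ on this diagonal at the single point $x=0$, suitably normalised, form a sequence $(z_n)$. We show that the $z_n$ are free coordinates on the phase space of \eqref{NLS}, and that
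\[
\int_\R uu^*\,dx=\sum_{n\in\Z}z_nz_n^*,\qquad \int_\R u^*u\,dx=\sum_{n\in\Z}z_n^*z_n .
\]
We find the necessary and sufficient condition on the B\"acklund parameters for this to hold (Theorem \ref{thm-sampling}). We deduce a bijection between finite-mass solutions of the lattice system and potentials (Theorem \ref{thm-lattice}), and we show that each of these potentials generates a global solution of \eqref{NLS} (Theorem \ref{thm-gwp}).

The algebraic ingredients are known. The binary Darboux transformation is classical \cite{MS}. Its use as a discrete spectral problem compatible with the Hermitian reduction, and the resulting Yang--Baxter map, are treated by Tsuchida \cite{Tsuchida}; see also \cite{GV}. A formal continuum limit of the commutative system \eqref{AY} was recently derived in \cite{KR}. A rigorous continuum limit for $L^2$ data is known for the scalar Ablowitz--Ladik lattice \cite{KOVW}; that result is an approximation theorem and does not give an exact correspondence. Weyl functions of matrix Dirac systems are studied in \cite{SSR}. In the scalar defocusing case our recursion for the Weyl function is the Schur--Nevanlinna algorithm, and Theorem \ref{thm-sampling} is close to the nonlinear Plancherel theory of \cite{SW,Denisov}. The idea of combining a step-by-step sum rule with weak convergence is borrowed from \cite{KS}. These works rely on traces and determinants, which a general $C^*$-algebra does not have. We use instead two conservation laws with values in the algebra. Finally, the scalar case of Theorem \ref{thm-gwp} is due to Tsutsumi \cite{Tsutsumi}, and our proof adapts Bourgain's method \cite{Bourgain} to row and column norms.

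Section \ref{sec-prelim} fixes the notation and the function spaces. In section \ref{sec-DT}, we construct the B\"acklund transformations globally in $x$ and relate them to system \eqref{AY}. Section \ref{sec-exact} contains the correspondence between potentials and lattice solutions, together with the continuum limit. Section \ref{sec-gwp} is devoted to the time evolution, and section \ref{sec-concl} to some open questions.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

By $\fA$ we denote a unital $C^*$-algebra with norm $|\cdot|$. Fields take values in $\fA$, parameters are complex numbers, and $2\times2$ matrices over $\fA$ are written in Roman or Greek capitals. We put $\alpha'=-\bar\alpha$ for $\alpha\in\mathbb C$. The domain $\fD$ is $\fA$ if $\sigma=1$, and the open unit ball of $\fA$ if $\sigma=-1$. Thus $1+\sigma g^*g$ is positive and invertible for $g\in\fD$.

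We fix a bound $R>0$ for the potentials, and define the half-plane
\[
\cH=\{\lambda:\re\lambda>R^2/2\}\ \text{ if }\sigma=1,\qquad \cH=\{\lambda:\re\lambda>0\}\ \text{ if }\sigma=-1.
\]
Constants in $\lesssim$ and $O(\cdot)$ may depend on $R$, but never on $\fA$.

We shall use Vitali's theorem for functions with values in a Banach space \cite[Theorem 3.14.1]{HP}. It states that a locally bounded sequence of analytic functions on $\cH$ which converges on a real half-line converges locally uniformly on $\cH$.

\subsection{Functions of finite mass}

Let $H$ be a Hilbert space. For a finite sum $f=\sum c_je_j$, with $c_j\in\fA$ and orthonormal $e_j\in H$, the \emph{row and column masses} are
\[
\cM_r(f)=\sum c_jc_j^*,\qquad \cM_c(f)=\sum c_j^*c_j .
\]
A formula containing $\cM$ is meant for both of them. For a single $z\in\fA$, $\cM(z)$ stands for $zz^*$ or $z^*z$. We set
\[
\|f\|_r=|\cM_r(f)|^{1/2},\qquad \|f\|_c=|\cM_c(f)|^{1/2},\qquad \|f\|=\max(\|f\|_r,\|f\|_c),
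\]
and denote the completion in $\|\cdot\|$ by $H_\fA$; see \cite{Pisier}. It consists of the series $\sum c_je_j$ for which both masses converge in norm. Our phase spaces are
\[
X=L^2(\R)_\fA,\qquad X_+=L^2(\R_+)_\fA,\qquad Y=\ell^2(\Z)_\fA,\qquad Y_+=\ell^2(\Z_{\ge0})_\fA,
\]
and a superscript $R$ denotes the closed ball of radius $R$. We call $f$ \emph{regular} if $\int|f|^2dx<\infty$. Regular functions are dense, and for them $\cM_r(f)=\int ff^*dx$ and $\cM_c(f)=\int f^*f\,dx$. If $\fA$ is a matrix algebra, then $X$ is the usual $L^2$ space.

Two standard facts will be used throughout. First, a bounded operator $H\to H'$ extends to $H_\fA\to H'_\fA$ with the same bound in each of the three norms. Second, there is the Cauchy--Schwarz inequality \cite{Lance}
\begin{equation}\label{CS}
\Big(\int fg\Big)\Big(\int fg\Big)^*\le\|g\|_c^2\int ff^*,\qquad\text{so that}\qquad\Big|\int fg\Big|\le\|f\|_r\|g\|_c .
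\end{equation}

We write $f_k\wto0$ if $f_k$ is bounded and its coefficient along every fixed $e\in H$ tends to zero in the norm of $\fA$. Approximation by operators of finite rank shows that a compact operator maps such a sequence to one which tends to zero in norm.

For $\varphi\in H^1(\R_+;\fA)$, let $[\varphi]$ be the least constant $c$ such that $\sup|\varphi|\le c$ and $\|\varphi f\|,\|f\varphi\|\le c\|f\|$ for all regular $f$. This is a submultiplicative norm, and $[\varphi^*]=[\varphi]$.

\begin{lemma}\label{lem-basic}
\begin{enumerate}[(i)]
\item We have $[\varphi]^2\le2\|\varphi\|\,\|\varphi_x\|$.
\item If $f_k-f\wto0$ in $H_\fA$ and $\cM(f_k)\le\cM(f)+o(1)$, then $\|f_k-f\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound for $\sup|\varphi|$ follows by integrating $(\varphi\varphi^*)_x$ and using \eqref{CS}. Clearly $\|f\varphi\|_r\le\sup|\varphi|\,\|f\|_r$. With $F(x)=\int_0^xff^*$, integration by parts gives
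\[
\|\varphi f\|_r^2=\Big|\int\big(\varphi_xF\varphi^*+\varphi F\varphi_x^*\big)dx\Big|\le2\|f\|_r^2\,\|\varphi\|_r\|\varphi_x\|_r .
\]
The column bounds follow by taking adjoints.

(ii) Let $\langle\cdot,\cdot\rangle$ be the $\fA$-valued inner product with $\langle f,f\rangle=\cM(f)$. Approximating $f$ by finite sums, we see that $\langle f_k,f\rangle\to\cM(f)$ in norm. Hence
\[
0\le\cM(f_k-f)=\cM(f_k)+\cM(f)-\langle f_k,f\rangle-\langle f,f_k\rangle\le o(1).\qedhere
\]
\end{proof}

\section{Darboux and B\"acklund transformations over a $C^*$-algebra}\label{sec-DT}

\subsection{A Hermitian Adler--Yamilov square}

Equation \eqref{NLS} has the Lax pair $\Psi_x=\rU\Psi$, $\Psi_t=\rV\Psi$, where $\rJ=\diag(1,-1)$ and
\[
\rU=\frac\lambda2\rJ+\rQ,\qquad \rQ=\begin{pmatrix}0&u\\-\sigma u^*&0\end{pmatrix},\qquad
\rV=i\lambda\rU+i\begin{pmatrix}\sigma uu^*&u_x\\ \sigma u_x^*&-\sigma u^*u\end{pmatrix}.
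\]
A column $\col g\psi$, with $\psi$ invertible, solves $\Psi_x=\rU\Psi$ at $\lambda=\alpha$ if and only if $\psi_x=-(\frac\alpha2+\sigma u^*g)\psi$ and
\begin{equation}\label{Ric}
g_x=\alpha g+u+\sigma gu^*g .
\end{equation}
For $g\in\fD$, we define
\[
\pi(g)=g(1+\sigma g^*g)^{-1},\qquad \Pi(g)=\col g(1+\sigma g^*g)^{-1}\begin{pmatrix}\sigma g^*&1\end{pmatrix}.
\]
Matrix $\Pi(g)$ is a projection. The Darboux matrix and the B\"acklund transformation are
\begin{equation}\label{BT}
\rB_\alpha(g;\lambda)=(\lambda-\alpha')(1-\Pi(g))+(\lambda-\alpha)\Pi(g),\qquad \tilde u=u+(\alpha-\alpha')\pi(g).
\end{equation}
With $\mathrm X^\dagger=\diag(1,\sigma)\,\mathrm X^*\diag(1,\sigma)$ we have $\Pi^\dagger=\Pi$, and therefore
\begin{equation}\label{inv}
\rB_\alpha(g;\lambda)\rB_{\alpha'}(g;\lambda)=(\lambda-\alpha)(\lambda-\alpha'),\qquad \rB_\alpha(g;-\bar\lambda)^\dagger=-\rB_{\alpha'}(g;\lambda).
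\end{equation}

\begin{remark}\label{rem-AY}
Transformation \eqref{BT} is one square of the Adler--Yamilov system. Indeed, take $(a,b)=(-\alpha,\bar\alpha)$ and
\[
p=g,\quad q_{11}=\sigma g^*,\quad (p_{10},q_{10})=(u,-\sigma u^*),\quad (p_{01},q_{01})=(\tilde u,-\sigma\tilde u^*).
\]
Then \eqref{AY} becomes the second formula in \eqref{BT} and its adjoint. Moreover, multiplying out gives
\[
\rB_\alpha(g;\lambda)=(\lambda+a)\,\mathrm M(p_{01},q_{11};a)^{-1}\,\mathrm M(p_{10},q_{11};b).
\]
\end{remark}

\begin{lemma}\label{lem-alg}
Let $g$ be a $\fD$-valued solution of \eqref{Ric} on an interval, and let $\tilde u$ be given by \eqref{BT}. Then
\begin{gather}
g_x=\alpha'g+\tilde u+\sigma g\tilde u^*g,\label{Ric2}\\
\tilde u\tilde u^*-uu^*=(\alpha-\alpha')\big(\pi(g)g^*\big)_x,\qquad \tilde u^*\tilde u-u^*u=(\alpha-\alpha')\big(g^*\pi(g)\big)_x,\label{cons}\\
\partial_x\rB_\alpha+\rB_\alpha\rU(u)=\rU(\tilde u)\rB_\alpha .\label{Darboux}
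\end{gather}
\end{lemma}

\begin{proof}
Write $\pi=\pi(g)$. Equation \eqref{Ric2} follows from $\pi+\sigma g\pi^*g=g$. With $E=(1+\sigma gg^*)^{-1}$ we have $\pi g^*=\sigma(1-E)$, so that
\[
(\pi g^*)_x=E(gg^*)_xE=(\alpha-\alpha')\pi\pi^*+u\pi^*+\pi u^* .
\]
This gives the first law in \eqref{cons}. The second follows from the symmetry $(u,g,\alpha)\to(u^*,g^*,\bar\alpha)$.

For \eqref{Darboux}, write $\rB_\alpha=\lambda-\rS$, where
\[
\rS=\rW\Lambda\rW^{-1},\qquad \rW=\begin{pmatrix}1&g\\-\sigma g^*&1\end{pmatrix},\qquad\Lambda=\diag(\alpha',\alpha).
\]
Equation \eqref{Ric} and its adjoint give $\rW_x=\frac12\rJ\rW\Lambda+\rQ\rW-\rW\mathrm N$ with a diagonal matrix $\mathrm N$. Hence $\rS_x=[\frac12\rJ\rS+\rQ,\rS]$. Since $\tilde\rQ=\rQ+\frac12[\rJ,\rS]$, this reads $\rS_x=\tilde\rQ\rS-\rS\rQ$. These two relations are the coefficients of $\lambda^1$ and $\lambda^0$ in \eqref{Darboux}.
\end{proof}

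\subsection{Global B\"acklund transformations}

For $\re\alpha>0$ we introduce the normalised variable
\begin{equation}\label{z}
z=\zeta_\alpha(g)=(2\re\alpha)^{1/2}g(1+\sigma g^*g)^{-1/2},\qquad g=z(2\re\alpha-\sigma z^*z)^{-1/2}.
\end{equation}
The right-hand sides of \eqref{cons} are then $(zz^*)_x$ and $(z^*z)_x$. For $\alpha\in\cH$, the two maps in \eqref{z} are uniformly continuous on the set where $|z|\le R$. On this set
\begin{equation}\label{apriori}
|g|^2\le\frac{R^2}{2\re\alpha-\sigma R^2}.
\end{equation}

\begin{proposition}\label{prop-exist}
Let $\alpha\in\cH$.
\begin{enumerate}[(i)]
\item For regular $u\in X^R$, equation \eqref{Ric} has a unique solution $g=g_\alpha(u)$ which tends to zero as $x\to+\infty$. It belongs to $H^1(\R;\fA)$, is analytic in $\alpha$, and satisfies \eqref{apriori}. The potential $\cB_\alpha u:=\tilde u$ is regular, and
\begin{equation}\label{mass}
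\cM\big(u1_{(x,\infty)}\big)=\cM\big(\zeta_\alpha(g(x))\big)+\cM\big(\tilde u1_{(x,\infty)}\big),\qquad \cM(u)=\cM(\tilde u).
\end{equation}
The restrictions of $g$ and $\tilde u$ to $\R_+$ depend only on that of $u$, so $\cB_\alpha$ also acts on $\R_+$.
\item Let $\tilde u\in X_+$ be regular, and let $z\in\fA$ satisfy $\cM(z)+\cM(\tilde u)\le R^2$. There is a unique regular $u\in X_+^R$ with $\cB_\alpha u=\tilde u$ and $\zeta_\alpha(g_\alpha(u)(0))=z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Solutions which vanish at $+\infty$ satisfy
\begin{equation}\label{int}
g(x)=-\int_x^\infty e^{\alpha(x-s)}(u+\sigma gu^*g)(s)\,ds .
\end{equation}
For large $L$, this is a contraction on the set $\sup_{x\ge L}|g|\le\frac12$, locally uniformly in $\alpha$. We continue the solution to the left. As long as it stays in $\fD$, integration of \eqref{cons} gives the first formula in \eqref{mass}. Hence $|\zeta_\alpha(g)|\le R$ and \eqref{apriori} holds, so the solution extends to all $x$. Young's inequality applied to \eqref{int} shows that $g$ is regular, and so $g\in H^1$. Letting $x\to-\infty$ gives the second formula in \eqref{mass}.

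(ii) Solve \eqref{Ric2} forwards, with $g(0)$ given by \eqref{z}, and put $u=\tilde u-(\alpha-\alpha')\pi(g)$. By \eqref{cons},
\[
\cM(\zeta_\alpha(g(x)))\le\cM(z)+\cM(\tilde u)\le R^2,
\]
so $g$ exists on $\R_+$. Since $\re\alpha'<0$, Young's inequality again gives $g\in H^1$. By Lemma \ref{lem-alg} with $\alpha'$ in place of $\alpha$, the function $g$ solves \eqref{Ric}. Thus $g=g_\alpha(u)$ and $\cM(u)=\cM(z)+\cM(\tilde u)$. Uniqueness is that of the initial value problem for \eqref{Ric2}.
\end{proof}

The reflection $u(x)\to u(-x)$, $g(x)\to-g(-x)$, $\alpha\to-\alpha$ preserves \eqref{Ric}. It follows that $\cB_\alpha$ is invertible on the line. Its inverse is computed from the solution of \eqref{Ric2} which vanishes at $-\infty$, and is the reflection of $\cB_{\bar\alpha}$.

\subsection{The superposition principle}

\begin{lemma}\label{lem-cov}
Let $\alpha,\lambda\in\cH$, let $u$ be regular with $\|u\|\le R$, and let $\tilde u=\cB_\alpha u$. At every point $x$,
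\begin{equation}\label{cov}
\rB_{\alpha'}(g_\alpha(u);\lambda)\col{g_\lambda(\tilde u)}=\col{g_\lambda(u)}d(\lambda),
\end{equation}
where $d(\lambda)$ is invertible and analytic in $\cH$.
\end{lemma}

\begin{proof}
Take a solution $\tilde\Psi=\col{g_\lambda(\tilde u)}\tilde\psi$ of the spectral problem for $\tilde u$, with $\tilde\psi$ invertible. By \eqref{Ric2} and \eqref{Darboux}, the column $\Psi=\rB_{\alpha'}\tilde\Psi$ solves the spectral problem for $u$.

As $x\to+\infty$, we have $\rB_{\alpha'}\to\diag(\lambda-\alpha,\lambda-\alpha')$, and $\lambda\ne\alpha'$. So, for large $x$, the component $\Psi_2$ is invertible and $\Psi_1\Psi_2^{-1}$ is a decaying solution of the Riccati equation. Thus $\Psi=\col{g_\lambda(u)}\psi$ for large $x$. Continue $\psi$ by its linear equation. It remains invertible, and the equality persists for all $x$ because both sides solve the same linear system. This proves \eqref{cov} with $d=\psi\tilde\psi^{-1}$. The second row of \eqref{cov} shows that $d$ is analytic.
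\end{proof}

\begin{proposition}\label{prop-Bianchi}
Let $\alpha\ne\beta$ belong to $\cH$, and let $u\in X^R$ be regular. Then $\cB_\alpha\cB_\beta u=\cB_\beta\cB_\alpha u$, and
\begin{equation}\label{Bianchi}
\rB_\beta\big(g_\beta(\cB_\alpha u)\big)\,\rB_\alpha\big(g_\alpha(u)\big)=\rB_\alpha\big(g_\alpha(\cB_\beta u)\big)\,\rB_\beta\big(g_\beta(u)\big).
\end{equation}
\end{proposition}

\begin{proof}
Denote the two sides by $\rT_1$ and $\rT_2$. By \eqref{inv} and \eqref{cov}, both $\rT_1(\lambda)$ and $\rT_2(\lambda)$ annihilate $\col{g_\lambda(u)}$ for $\lambda=\alpha,\beta$. By the same formulae, $\rT_j^{-1}$ has simple poles at $\alpha,\beta,\alpha',\beta'$, and the columns of its residue at $\lambda=\alpha,\beta$ lie in $\col{g_\lambda(u)}\fA$. Hence $\rK=\rT_2\rT_1^{-1}$ and $\rK^{-1}$ are regular at $\alpha$ and $\beta$.

Since $\rK(-\bar\lambda)^\dagger=\rK(\lambda)^{-1}$, matrix $\rK$ is also regular at $\alpha'$ and $\beta'$. It tends to $1$ at infinity, so $\rK=1$. The upper right entry of the coefficient of $\lambda$ in \eqref{Bianchi} gives the commutativity.
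\end{proof}

\section{Exact discretisation of the noncommutative NLS equation}\label{sec-exact}

We call a sequence of parameters $a_n\in\cH$ \emph{admissible} if, in the focusing case, $\inf\re a_n>R^2/2$. No further restriction is made in the defocusing case. Starting from $u^{(0)}=u$, we form the chain
\begin{equation}\label{chain}
u^{(n+1)}=\cB_{a_n}u^{(n)},\qquad y_n=g_{a_n}(u^{(n)})(0),\qquad z_n=\zeta_{a_n}(y_n).
\end{equation}
By Remark \ref{rem-AY}, the $y_n$ are the values of $p$ along a diagonal of Adler--Yamilov squares. We call the $z_n$ the \emph{samples} of $u$. The conditions on the parameters that we need are
\begin{equation}\label{Bl}
\text{(a)}\quad\sum_{n\ge0}\frac{\re a_n}{1+|a_n|^2}=\infty,\qquad\qquad\text{(b)}\quad\sum_{n<0}\frac{\re a_n}{1+|a_n|^2}=\infty .
\end{equation}
They hold, for instance, for constant parameters.

\subsection{Weyl functions and weak convergence}

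In this subsection we work on $\R_+$, with $n\ge0$ and an admissible sequence $(a_n)$. The \emph{Weyl function} of $u$ is $m_\lambda(u)=g_\lambda(u)(0)$, $\lambda\in\cH$. Iterating \eqref{mass}, we obtain
\begin{equation}\label{Bessel}
\cM(u)=\sum_{j<n}\cM(z_j)+\cM(u^{(n)}).
\end{equation}
Conversely, let $\sum_{j<n}\cM(z_j)\le R^2$. Applying Proposition \ref{prop-exist}(ii) $n$ times to the zero potential, we obtain a regular potential with samples $z_0,\dots,z_{n-1},0,0,\dots$ and masses $\sum_{j<n}\cM(z_j)$. We denote it by $u^{[n]}$.

\begin{lemma}\label{lem-key}
For two sequences of regular potentials $u_k,\hat u_k\in X_+^R$, consider the following statements.
\begin{enumerate}
\item[\rm(W)] $u_k-\hat u_k\wto0$.
\item[\rm(M)] $m_\lambda(u_k)-m_\lambda(\hat u_k)\to0$ for every $\lambda\in\cH$.
\item[\rm(Z)] $z_n(u_k)-z_n(\hat u_k)\to0$ for every $n\ge0$.
\end{enumerate}
Then {\rm(W)} and {\rm(M)} are equivalent, and they imply {\rm(Z)}. If {\rm(\ref{Bl}a)} holds, all three are equivalent.
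\end{lemma}

\begin{proof}
By \eqref{apriori} and Vitali's theorem, it is enough to check (M) for large real $\lambda$.

\emph{Step 1: estimates for large real $\lambda$.} Let $I_\lambda f=-\int_x^\infty e^{\lambda(x-s)}f(s)\,ds$. Then $\|I_\lambda f\|\le\|f\|/\lambda$ and $\partial_xI_\lambda=1+\lambda I_\lambda$. Lemma \ref{lem-basic}(i) gives $[I_\lambda f]\le2\lambda^{-1/2}\|f\|$.

Write $g=g_\lambda(u)=I_\lambda N$, with $N=u+\sigma gu^*g$. By \eqref{apriori},
\[
\|gu^*g\|\le R\,[g]\sup|g|\lesssim\lambda^{-1}\|N\| .
\]
So $\|N\|\le2R$ for large $\lambda$, and
\begin{equation}\label{est}
\|g\|\lesssim\lambda^{-1},\qquad\|g_x\|\lesssim1,\qquad[g]\lesssim\lambda^{-1/2}.
\end{equation}

\emph{Step 2: {\rm(W)} implies {\rm(M)}.} We drop the index $k$, and put $w=u-\hat u$, $\hat g=g_\lambda(\hat u)$ and $\delta=e^{-x}(g-\hat g)$. Then
\[
\delta_x=(\lambda-1)\delta+\sigma(gu^*\delta+\delta u^*\hat g)+F,\qquad F=e^{-x}(w+\sigma\hat gw^*\hat g).
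\]
By \eqref{est}, $[\delta]\le C\lambda^{-1}[\delta]+[I_{\lambda-1}F]$. Hence $[\delta]\le2[I_{\lambda-1}F]$ for large $\lambda$, which we now fix.

Let $f=-\int_x^\infty e^{-s}w\,ds$. The map $w\mapsto f$ is a Hilbert--Schmidt operator on $L^2(\R_+)$, so $\|f\|\to0$. As $\|f_x\|\le2R$, we also have $[f]\to0$. With $r=f+\sigma\hat gf^*\hat g$,
\[
F=r_x-\sigma(\hat g_xf^*\hat g+\hat gf^*\hat g_x),\qquad I_{\lambda-1}r_x=r+(\lambda-1)I_{\lambda-1}r .
\]
Therefore $[I_{\lambda-1}F]\le C_\lambda([f]+\|f\|)\to0$. In particular, $\delta(0)\to0$.

\emph{Step 3: {\rm(M)} implies {\rm(Z)}.} For large real $\lambda$, the matrices $\lambda^{-1}\rB_{a_0}(y_0;\lambda)$ and $\lambda^{-1}\rB_{a_0'}(y_0;\lambda)$ are close to $1$, uniformly in $u$. By \eqref{cov} and \eqref{inv}, $m_\lambda(u)$ is then a Lipschitz function of $(y_0,m_\lambda(u^{(1)}))$, and $m_\lambda(u^{(1)})$ is a Lipschitz function of $(y_0,m_\lambda(u))$. Also $y_0=m_{a_0}(u)$. By induction we obtain the following statement, for any $n$.
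\begin{quote}
$(*)$ Property (M) holds for $u_k,\hat u_k$ if and only if the differences of their first $n$ samples tend to zero and (M) holds for $u_k^{(n)},\hat u_k^{(n)}$.
\end{quote}
In particular, (M) implies (Z), for any choice of the parameters.

\emph{Step 4: {\rm(M)} implies {\rm(W)}.} Fix $\mu>0$, and put $\ell(f)=\int_0^\infty e^{-\mu x}f\,dx$. Consider the auxiliary chain with a constant, large, real parameter $a$, and let $g=g_a(u)$. By \eqref{CS} and \eqref{est},
\[
\ell(gu^*g)=O(a^{-3/2}),\qquad\ell(\pi(g)-g)=O(a^{-5/2}).
\]
The Riccati equation gives $(\mu-a)\ell(g)=y_0+\ell(u)+O(a^{-3/2})$. Substituting this into \eqref{BT}, we find
\[
\ell(u)=\theta\,\ell(u^{(1)})-\frac{2a}{a+\mu}\,y_0+O(a^{-3/2}),\qquad\theta=\frac{\mu-a}{\mu+a}.
\]
The potentials $u^{(n)}$ stay in $X_+^R$, and $\sum|\theta|^n=(a+\mu)/2\mu$. Iteration therefore yields
\begin{equation}\label{Laplace}
\ell(u)=-\frac{2a}{a+\mu}\sum_{n\ge0}\theta^ny_n+O(a^{-1/2}),
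\end{equation}
where the error depends only on $R$ and $\mu$. The $y_n$ are uniformly bounded. By Step 3, (M) implies $\limsup|\ell(u_k-\hat u_k)|=O(a^{-1/2})$ for every large $a$. So $\ell(u_k-\hat u_k)\to0$. The functions $e^{-\mu x}$ span a dense subspace of $L^2(\R_+)$, and (W) follows.

\emph{Step 5: {\rm(Z)} and {\rm(\ref{Bl}a)} imply {\rm(M)}.} Suppose first that $u$ and $\hat u$ have the same $y_0$. Consider the row
\[
\begin{pmatrix}1&-m_\lambda(\hat u)\end{pmatrix}\rB_{a_0'}(y_0;\lambda).
\]
By \eqref{cov}, it annihilates $\col{m_\lambda(\hat u^{(1)})}$. Hence it equals $c(\lambda)\begin{pmatrix}1&-m_\lambda(\hat u^{(1)})\end{pmatrix}$, where $c$ is its first entry. At $\lambda=a_0$ the row is $(a_0-a_0')\begin{pmatrix}1&-y_0\end{pmatrix}\Pi(y_0)=0$, so $c(a_0)=0$. Applying the row to $\col{m_\lambda(u^{(1)})}$, we obtain
\[
m_\lambda(u)-m_\lambda(\hat u)=c(\lambda)\big(m_\lambda(u^{(1)})-m_\lambda(\hat u^{(1)})\big)d(\lambda)^{-1}.
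\]
By induction, if $u$ and $\hat u$ have the same first $n$ samples, the difference of their Weyl functions vanishes at $a_0,\dots,a_{n-1}$, counted with multiplicity.

Take $\lambda_1=0$ if $\sigma=-1$, and $R^2/2<\lambda_1<\inf\re a_n$ if $\sigma=1$. By \eqref{apriori}, all Weyl functions are bounded by one constant $C$ on $\re\lambda>\lambda_1$. On this half-plane the maximum principle gives
\[
|m_\lambda(u)-m_\lambda(u^{[n]})|\le2C\,\epsilon_n(\lambda),\qquad\epsilon_n(\lambda)=\prod_{j<n}\left|\frac{\lambda-a_j}{\lambda+\bar a_j-2\lambda_1}\right| .
\]
Condition (\ref{Bl}a) implies $\epsilon_n(\lambda)\to0$.

Now assume (Z). For fixed $n$, the sequences $u_k^{[n]}$ and $\hat u_k^{[n]}$ satisfy (M) by $(*)$, since their $n$-th transforms vanish. Hence $\limsup_k|m_\lambda(u_k)-m_\lambda(\hat u_k)|\le4C\epsilon_n(\lambda)$ for every $n$, which proves (M).
\end{proof}

\begin{corollary}\label{cor-ext}
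For $\alpha\in\cH$, the maps $u\mapsto g_\alpha(u)\in C_0(\R;\fA)$ and $u\mapsto\cB_\alpha^{\pm1}u\in X^R$ extend continuously to $X^R$. Formulae \eqref{mass}, \eqref{Bessel} and \eqref{Laplace}, Proposition \ref{prop-Bianchi} and Lemma \ref{lem-key} hold without the assumption of regularity.
\end{corollary}

\begin{proof}
Let regular $u_k\in X^R$ converge in $X$. The implication (W)$\Rightarrow$(M), applied to arbitrary translates, shows that $g_k=g_\alpha(u_k)$ is uniformly Cauchy on $\R$. Hence $\tilde u_k1_{[-L,L]}$ converges in $X$ for every $L$. By \eqref{mass},
\[
\cM(\tilde u_k1_{(L,\infty)})\le\cM(u_k1_{(L,\infty)}),\qquad
\cM(\tilde u_k1_{(-\infty,-L)})=\cM(u_k1_{(-\infty,-L)})+\cM\big(\zeta_\alpha(g_k(-L))\big).
\]
The right-hand sides tend to zero as $L\to\infty$, uniformly in $k$. So $\tilde u_k$ converges in $X$. The inverse is treated by reflection.

The identities pass to the limit. To extend Lemma \ref{lem-key}, replace $u_k$ and $\hat u_k$ by regular potentials which differ from them by at most $1/k$ in norm, in the first $k$ samples, and in the values of the Weyl function at the first $k$ points of a countable dense subset of $\cH$.
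\end{proof}

\subsection{The samples as coordinates on the phase space}

For $u\in X^R$, the chain \eqref{chain} is now defined for all $n\in\Z$. We write $\cZ u=(z_n)_{n\in\Z}$.

\begin{theorem}\label{thm-sampling}
Let $\fA$ be a unital $C^*$-algebra, and let $(a_n)_{n\in\Z}$ be admissible.
\begin{enumerate}[(i)]
\item If both conditions \eqref{Bl} hold, then $\cZ$ is a homeomorphism of $X^R$ onto $Y^R$, and
\begin{equation}\label{Parseval}
\cM\big(u1_{\R_+}\big)=\sum_{n\ge0}\cM(z_n),\qquad\cM\big(u1_{\R_-}\big)=\sum_{n<0}\cM(z_n),
\end{equation}
with convergence in norm. On $\R_+$, the potential is the limit in $X_+$ of the finite Darboux iterates $u^{[n]}$ of zero. In the defocusing case, $\cZ$ is a homeomorphism of the whole of $X$ onto $Y$.
\item If one of the conditions \eqref{Bl} fails, there is a nonzero $u\in X^R$ with $\cZ u=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The samples with $n\ge0$ depend only on $u|_{\R_+}$. By the reflection symmetry, $-z_{-1},-z_{-2},\dots$ are the samples of $u(-x)|_{\R_+}$ for the parameters $\bar a_{-1},\bar a_{-2},\dots$. The masses of the two halves add up, both in $X$ and in $Y$. It therefore suffices to prove the corresponding statements for $X_+^R$ and $Y_+^R$.

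(i) Let $u\in X_+^R$. Each sample of $u^{[n]}$ equals that of $u$ for large $n$, so $u^{[n]}-u\wto0$ by Lemma \ref{lem-key}. By \eqref{Bessel}, $\cM(u^{[n]})\le\cM(u)$. Lemma \ref{lem-basic}(ii) shows that $u^{[n]}\to u$ in norm. This proves \eqref{Parseval} and the injectivity.

To prove surjectivity, let $z\in Y_+^R$, and construct the potentials $u^{[n]}$ from it. Fix an orthonormal basis $(e_j)$ of $L^2(\R_+)$. Lemma \ref{lem-key}, applied to any two subsequences of $u^{[n]}$, shows that the coefficient of $u^{[n]}$ along $e_j$ converges in norm to some $c_j\in\fA$. Put $v_k=\sum_{j\le k}c_je_j$. Then $\cM(v_k)\le\cM(z)$ and $v_k-u^{[k]}\wto0$. By Lemma \ref{lem-key} again, $z_j(v_k)\to z_j$ for every $j$. Formula \eqref{Bessel} gives, for each fixed $n$,
\[
\cM(z)\ge\cM(v_k)\ge\sum_{j<n}\cM(z_j)-o(1),\qquad k\to\infty .
\]
Hence $\cM(v_k)\to\cM(z)$ in norm. For $l>k$ we have $\cM(v_l-v_k)=\cM(v_l)-\cM(v_k)$, so $v_k$ converges in $X_+$. Its limit has the samples $z$.

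By Lemma \ref{lem-key}, both $\cZ$ and $\cZ^{-1}$ preserve weak convergence. They also preserve the masses, so both are continuous by Lemma \ref{lem-basic}(ii). If $\sigma=-1$, admissibility does not depend on $R$, and $R$ is arbitrary.

(ii) Suppose that (\ref{Bl}a) fails, and fix a nonzero complex-valued $v\in X_+^R$. Applying Proposition \ref{prop-exist}(ii) $k$ times with $z=0$, we obtain a complex-valued $v_k$ whose first $k$ samples vanish and whose $k$-th transform is $v$. It has the same norm as $v$. By \eqref{cov},
\[
m_\lambda(v_k)=m_\lambda(v)\prod_{j<k}\frac{\lambda-a_j}{\lambda+\bar a_j}.
\]
A subsequence of $v_k$ converges weakly in $L^2(\R_+)$ to some $u$. By Lemma \ref{lem-key}, all samples of $u$ vanish, and $m_\lambda(v_k)\to m_\lambda(u)$ along this subsequence. The same lemma shows that $m_\lambda(v)\not\equiv0$. The modulus of the product has a nonzero limit at every $\lambda\notin\{a_j\}$, because the series in (\ref{Bl}a) converges. Thus $m_\lambda(u)\not\equiv0$, and $u\ne0$.
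\end{proof}

\begin{remark}
The threshold in the focusing case is sharp. By \eqref{z}, $|z_n|^2<2\re a_n$ whenever $y_n$ is defined. So the samples cannot fill $Y^R$ if $R^2\ge2\re a_n$ for some $n$.
\end{remark}

\begin{remark}
The linearisation of $\cZ$ at $u=0$ is the expansion in the Malmquist--Takenaka basis, which for constant real parameters consists of Laguerre functions. Theorem \ref{thm-sampling} is a nonlinear and noncommutative form of the classical completeness criterion for this basis.
\end{remark}

\subsection{Finite-mass solutions of the lattice system}

Let $(a_n)$ be admissible, and let $b_m\in\cH$, $m\in\Z$, with $b_m\ne a_n$ for all $n,m$. We place fields $y_{n,m},s_{n,m}\in\fD$ on the horizontal and vertical edges of $\Z^2$, respectively. The compatibility condition around the square is
\begin{equation}\label{lattice}
\rB_{b_m}(s_{n+1,m};\lambda)\,\rB_{a_n}(y_{n,m};\lambda)=\rB_{a_n}(y_{n,m+1};\lambda)\,\rB_{b_m}(s_{n,m};\lambda)\qquad\text{for all }\lambda .
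\end{equation}
By Remark \ref{rem-AY}, each of its edges is the diagonal of a Hermitian Adler--Yamilov square. For matrix fields, \eqref{lattice} is a refactorisation problem of the kind studied in \cite{GV,Tsuchida}.

\begin{definition}
A solution of \eqref{lattice} has \emph{mass at most $R^2$} if, for every $m$, the sequence $(\zeta_{a_n}(y_{n,m}))_{n\in\Z}$ belongs to $Y^R$, and $s_{n,m}\to0$ as $n\to+\infty$.
\end{definition}

Given $u\in X^R$, Proposition \ref{prop-Bianchi} allows us to define $u_{n,m}$ by $u_{0,0}=u$, $u_{n+1,m}=\cB_{a_n}u_{n,m}$ and $u_{n,m+1}=\cB_{b_m}u_{n,m}$. The \emph{B\"acklund lattice} of $u$ is
\[
y_{n,m}=g_{a_n}(u_{n,m})(0),\qquad s_{n,m}=g_{b_m}(u_{n,m})(0).
\]

\begin{theorem}\label{thm-lattice}
Assume \eqref{Bl}. The B\"acklund lattice of every $u\in X^R$ is a solution of \eqref{lattice} of mass at most $R^2$. Conversely, every such solution is the B\"acklund lattice of exactly one $u\in X^R$.
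\end{theorem}

\begin{proof}
A B\"acklund lattice solves \eqref{lattice} by \eqref{Bianchi}, and its normalised rows lie in $Y^R$ by Theorem \ref{thm-sampling}. By \eqref{Bessel} and \eqref{Parseval}, $\|u_{n,m}1_{\R_+}\|\to0$ as $n\to+\infty$. Then \eqref{mass} gives $s_{n,m}\to0$.

Conversely, take a solution of mass at most $R^2$. Fix $m$, and omit it from the notation. By Theorem \ref{thm-sampling}, the $m$-th row is the sequence \eqref{chain} of a unique $u\in X^R$. We claim that $s_n=m_b(u^{(n)})$ for all $n$. After a shift of the index, it is enough to prove this for $n=0$.

Choose $R'>R$ such that $(a_n)$ is admissible for $R'$, and $b$ lies in the corresponding half-plane. For large $n$, Proposition \ref{prop-exist}(ii) provides a regular $v_n\in X_+^{R'}$ whose first $n$ samples are those of $u$, and which satisfies $m_b(v_n^{(n)})=s_n$ and $\cB_bv_n^{(n)}=0$.

We show by descending induction on $j$ that $m_b(v_n^{(j)})=s_j$. The kernel of $\rB_b(s;b)$ is $\col s\fA$. Applying \eqref{lattice} at $\lambda=b$ to $\col{s_j}$, we therefore get $\rB_{a_j}(y_j;b)\col{s_j}=\col{s_{j+1}}e$ for some $e\in\fA$. By \eqref{inv}, \eqref{cov} and the inductive hypothesis,
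\[
(b-a_j)(b-a_j')\col{s_j}=\rB_{a_j'}(y_j;b)\col{s_{j+1}}e=\col{m_b(v_n^{(j)})}d(b)\,e .
\]
The scalar on the left is nonzero, so $s_j=m_b(v_n^{(j)})$. In particular, $s_0=m_b(v_n)$. By Lemma \ref{lem-key}, $m_b(v_n)\to m_b(u)$, which proves the claim.

Finally, \eqref{lattice} determines $\rB_{a_n}(y_{n,m+1})$, and hence $y_{n,m+1}$, from the other three edges. By \eqref{Bianchi}, the row $m+1$ is that of $\cB_{b_m}u$. Since $m$ was arbitrary, the solution is the B\"acklund lattice of the potential which corresponds to the row $m=0$.
\end{proof}

\subsection{The continuum limit}

A constant parameter plays the role of an inverse mesh size.

\begin{corollary}\label{cor-limit}
Let $a_n=2/h$ for all $n$, and define $u^h(x)=(-1)^{n+1}h^{-1/2}z_n$ for $nh\le x<(n+1)h$. Then $\|u^h-u\|\to0$ as $h\to0$, uniformly for $u$ in compact subsets of $X$.
\end{corollary}

\begin{proof}
By \eqref{Parseval}, $\cM(u^h)=\cM(u)$. Put $a=2/h$. By \eqref{z}, $y_n=(2a)^{-1/2}z_n+O(a^{-3/2})$. Hence \eqref{Laplace} becomes
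\[
\ell(u)=\sum_{n\ge0}(-1)^{n+1}\frac{h^{1/2}}{1+\mu h/2}\Big(\frac{1-\mu h/2}{1+\mu h/2}\Big)^nz_n+O(h^{1/2}).
\]
The coefficients of $z_n$ here differ from those in $\ell(u^h)$ by $o(1)$ in $\ell^2$. So $\ell(u^h-u)\to0$ uniformly on $X^R$, and the same holds on $\R_-$ by reflection. Consequently, if $h_k\to0$ and $u_k\to u$, then $u_k^{h_k}-u\wto0$. Lemma \ref{lem-basic}(ii) completes the proof.
\end{proof}

\section{Global solutions of the noncommutative NLS equation}\label{sec-gwp}

It remains to show that the potentials in $X$ evolve under \eqref{NLS}. The usual proof by Strichartz estimates uses the pointwise norm $|u(x)|$, which the norm of $X$ does not control. We use Hilbert spaces of functions of $(x,t)$ instead.

Let $Z^\nu$ be the space $H_\fA$ built on the Bourgain space $H$ with norm $\|\langle\tau+\xi^2\rangle^\nu\hat f(\xi,\tau)\|_{L^2}$. We denote its norm by $\|\cdot\|_\nu$, and the row norm by $\|\cdot\|_{\nu,r}$. The linear estimates for scalar functions \cite[Lemma 2.1]{GTV} are bounds for operators between Hilbert spaces, so they hold in $Z^\nu$. Thus $Z^{5/8}\subset C(\R;X)$ continuously. Moreover, for a smooth cutoff $\chi$ and $0<T\le1$,
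\begin{equation}\label{linear}
\big\|\chi(t)e^{it\partial_x^2}u_0\big\|_{5/8}\lesssim\|u_0\|,\qquad
\Big\|\chi(t/T)\int_0^te^{i(t-s)\partial_x^2}F(s)\,ds\Big\|_{5/8}\lesssim T^{1/8}\|F\|_{-1/4}.
\end{equation}

\begin{lemma}\label{lem-tri}
We have $\|uv^*w\|_{-1/4}\lesssim\|u\|_{5/8}\|v\|_{5/8}\|w\|_{5/8}$.
\end{lemma}

\begin{proof}
By density, we may take finite sums of Schwartz functions with coefficients in $\fA$. Let $P_1$ be the projection onto the frequencies $|\xi|\le1$, and $P_N$ the projection onto $N/2<|\xi|\le N$, for $N=2,4,\dots$. We claim that
\begin{equation}\label{bil}
\|P_N(fg^*)\|_{0,r}\lesssim N^{1/2}\|f\|_{0,r}\|g\|_{5/8},\qquad
\|P_N(fg^*)\|_{0,r}\lesssim N^{-1/2}\|f\|_{5/8,r}\|g\|_{5/8}.
\end{equation}

For the first bound, let $A(\xi,t)$ be the Fourier transform of $fg^*$ in $x$. By \eqref{CS}, $AA^*\lesssim\|g(t)\|_r^2\,\cM_r(f(t))$. It remains to integrate over $|\xi|\le N$ and $t$.

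For the second bound we may assume $N\ge2$. Let $F$ and $G$ be the space-time Fourier transforms of $f$ and $g$, multiplied by the weight $\langle\tau+\xi^2\rangle^{5/8}$. Up to a constant, the transform of $fg^*$ at $\omega=(\xi,\tau)$ is
\[
A(\omega)=\int k\,F(\omega_1)G(\omega_1-\omega)^*d\omega_1,\qquad
k=\langle\tau_1+\xi_1^2\rangle^{-5/8}\langle\tau_1-\tau+(\xi_1-\xi)^2\rangle^{-5/8}.
\]
Taking the two expressions in brackets as new variables, with Jacobian $2|\xi|$, we find $\int k^2d\omega_1\lesssim|\xi|^{-1}$. By \eqref{CS}, on the support of $P_N$,
\[
A(\omega)A(\omega)^*\lesssim N^{-1}\int F(\omega_1)\,G(\omega_1-\omega)^*G(\omega_1-\omega)\,F(\omega_1)^*d\omega_1 .
\]
Integration in $\omega$ gives at most $N^{-1}\|G\|_c^2\,\cM_r(F)$. This proves \eqref{bil}.

Now split $f$ into the parts where $\langle\tau+\xi^2\rangle>N$ and $\langle\tau+\xi^2\rangle\le N$. Applying the first and the second bound in \eqref{bil}, respectively, we obtain $\|P_N(fw^*)\|_{0,r}\lesssim N^{1/4}\|f\|_{1/4,r}\|w\|_{5/8}$. Hence, by \eqref{CS},
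\[
\Big|\iint uv^*wf^*\Big|\le\sum_N\|P_N(uv^*)\|_{0,r}\|P_N(fw^*)\|_{0,r}\lesssim\|u\|_{5/8}\|v\|_{5/8}\|w\|_{5/8}\|f\|_{1/4,r}.
\]
The choice $\hat f=\langle\tau+\xi^2\rangle^{-1/2}\widehat{uv^*w}$ gives the required bound for the row norm. The map $f(x,t)\mapsto f(x,-t)^*$ preserves the weight and interchanges the row and column norms. It yields the bound for the column norm.
\end{proof}

By a solution of \eqref{NLS} we mean a solution of its Duhamel form which, on every bounded time interval, is the restriction of an element of $Z^{5/8}$.

\begin{theorem}\label{thm-gwp}
Let $\fA$ be a unital $C^*$-algebra and $\sigma=\pm1$. For every $u_0\in X$, equation \eqref{NLS} has a unique solution $u\in C(\R;X)$ with $u(0)=u_0$. Both masses are conserved. For bounded times, the flow is Lipschitz on $X^R$, with a constant independent of $\fA$. On $X^R$ it commutes with every $\cB_\alpha$, $\alpha\in\cH$.
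\end{theorem}

\begin{proof}
By \eqref{linear} and Lemma \ref{lem-tri}, the Duhamel map is a contraction on a ball of $Z^{5/8}$ when $T^{1/8}R^2$ is less than an absolute constant. This gives existence, uniqueness and Lipschitz dependence on $[-T,T]$. The map is a real polynomial, so the solution is a smooth function of $u_0\in X$.

Let $u_0$ be an $\fA$-valued Schwartz function. Then $e^{ikx}u_0(x-\eta)$ depends smoothly on $(k,\eta)$ in $X$. The corresponding solution is $e^{i(kx-k^2t)}u(x-\eta-2kt,t)$, and so it is smooth in $(k,\eta)$ with values in $C([-T,T];X)$. Differentiating, we find that all $x^j\partial_x^lu$ belong to this space. Point evaluation is bounded on $H^1(\R)$, so $u$ is a classical Schwartz solution. For such a solution,
\[
(uu^*)_t=i(u_xu^*-uu_x^*)_x,\qquad(u^*u)_t=i(u^*u_x-u_x^*u)_x .
\]
Thus both masses are conserved, and by density they are conserved for all data. In particular, $\|u(t)\|=\|u_0\|$, and the local solution extends to all times.

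It is enough to prove the last assertion for Schwartz solutions, by Corollary \ref{cor-ext}. There it is the classical covariance \cite{MS}, whose proof we recall. By \eqref{int}, $g=g_\alpha(u(t))$ is a Schwartz function of $x$, and it is smooth in $t$. Put
\[
E=g_t-\rV_{12}-\rV_{11}g+g\rV_{22}+g\rV_{21}g,\qquad\lambda=\alpha .
\]
The zero-curvature equation gives $E_x=\alpha E+\sigma(Eu^*g+gu^*E)$. As $E$ decays at $+\infty$, we get $E=0$. Together with the adjoint equation, this shows that $\partial_t\rB_\alpha+\rB_\alpha\rV$ annihilates the two columns of $\rW$, at $\lambda=\alpha'$ and $\lambda=\alpha$ respectively. Hence it equals $\tilde\rV\rB_\alpha$, with $\tilde\rV$ quadratic in $\lambda$.

The pair $(\rU(\tilde u),\tilde\rV)$ has zero curvature, and $\tilde\rV\to\frac i2\lambda^2\rJ$ as $x\to\infty$. Comparing powers of $\lambda$, we obtain $\tilde\rV=\rV(\tilde u)$. So $\tilde u$ is a Schwartz solution of \eqref{NLS}, and uniqueness completes the proof.
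\end{proof}

Combining the three theorems with Corollary \ref{cor-limit}, we arrive at the following statement.

\begin{corollary}
Assume \eqref{Bl}. Taking the B\"acklund lattice at $t=0$ is a bijection from the global solutions of \eqref{NLS} with $\|u\|\le R$ onto the solutions of \eqref{lattice} of mass at most $R^2$. For constant $a_n=2/h$, the step functions $u^h(t)$ built from the samples of $u(t)$ converge to $u(t)$ in $X$ as $h\to0$, uniformly on bounded time intervals.
\end{corollary}

\section{Conclusions}\label{sec-concl}

We showed that the discretisation of the noncommutative NLS equation by Darboux transformations is an equivalence in the Hermitian finite-mass class. The samples \eqref{chain} are coordinates on the phase space exactly when conditions \eqref{Bl} hold, and the finite-mass solutions of the lattice system \eqref{lattice} are the B\"acklund lattices of the global solutions of \eqref{NLS}. No trace and no restriction on the dimension of the algebra were needed.

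Our arguments depend on the positivity of the densities in \eqref{cons}. They do not apply to system \eqref{AY} with independent fields $p$ and $q$, or to a division ring without a norm. In the focusing case, it would be interesting to go beyond the threshold $R^2=2\inf\re a_n$ by allowing projections $\Pi$ which are not of the form $\Pi(g)$.

Another direction concerns the noncommutative derivative NLS systems, whose Darboux transformations were studied in \cite{KR,PW}. One may ask whether their lattices are exact in the same sense, and what replaces conditions \eqref{Bl} in the presence of a reduction group.

\begin{thebibliography}{99}

\bibitem{AY} V.E. Adler, R.I. Yamilov (1994) Explicit auto-transformations of integrable chains \emph{J. Phys. A: Math. Gen.} \textbf{27} 477--492

\bibitem{Bourgain} J. Bourgain (1993) Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I \emph{Geom. Funct. Anal.} \textbf{3} 107--156

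\bibitem{Denisov} S.A. Denisov (2006) Continuous analogs of polynomials orthogonal on the unit circle and Krein systems \emph{Int. Math. Res. Surv.} \textbf{2006} 54517

\bibitem{GTV} J. Ginibre, Y. Tsutsumi, G. Velo (1997) On the Cauchy problem for the Zakharov system \emph{J. Funct. Anal.} \textbf{151} 384--436

\bibitem{GV} V.M. Goncharenko, A.P. Veselov (2004) Yang--Baxter maps and matrix solitons, in \emph{New Trends in Integrability and Partial Solvability}, Kluwer, 191--197

\bibitem{HP} E. Hille, R.S. Phillips (1957) \emph{Functional Analysis and Semi-Groups}, American Mathematical Society

\bibitem{KOVW} R. Killip, Z. Ouyang, M. Visan, L. Wu (2022) Continuum limit for the Ablowitz--Ladik system \emph{arXiv:2206.02720}

\bibitem{KS} R. Killip, B. Simon (2003) Sum rules for Jacobi matrices and their applications to spectral theory \emph{Ann. of Math.} \textbf{158} 253--321

\bibitem{KR} S. Konstantinou-Rizos (2026) Noncommutative NLS systems: Darboux--B\"acklund transformations and integrable discretisations \emph{arXiv:2606.10037}

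\bibitem{SPS} S. Konstantinou-Rizos, A.V. Mikhailov, P. Xenitidis (2015) Reduction groups and related integrable difference systems of nonlinear Schr\"odinger type \emph{J. Math. Phys.} \textbf{56} 082701

\bibitem{KRX} S. Konstantinou-Rizos, P. Xenitidis (2025) Integrable discretisations of the noncommutative NLS equation \emph{arXiv:2507.11670}

\bibitem{Lance} E.C. Lance (1995) \emph{Hilbert $C^*$-Modules}, Cambridge University Press

\bibitem{MS} V.B. Matveev, M.A. Salle (1991) \emph{Darboux Transformations and Solitons}, Springer

\bibitem{OS} P.J. Olver, V.V. Sokolov (1998) Integrable evolution equations on associative algebras \emph{Commun. Math. Phys.} \textbf{193} 245--268

\bibitem{PW} E. Peroni, J.P. Wang (2025) Darboux transformations and related non-Abelian integrable differential-difference systems of the derivative nonlinear Schr\"odinger type \emph{arXiv:2507.21660}

\bibitem{Pisier} G. Pisier (2003) \emph{Introduction to Operator Space Theory}, Cambridge University Press

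\bibitem{SSR} A.L. Sakhnovich, L.A. Sakhnovich, I.Ya. Roitberg (2013) \emph{Inverse Problems and Nonlinear Evolution Equations}, De Gruyter

\bibitem{SW} J. Sylvester, D.P. Winebrenner (1998) Linear and nonlinear inverse scattering \emph{SIAM J. Appl. Math.} \textbf{59} 669--699

\bibitem{Tsuchida} T. Tsuchida (2015) Integrable discretization of the vector/matrix nonlinear Schr\"odinger equation and the associated Yang--Baxter map \emph{arXiv:1505.07924}

\bibitem{Tsutsumi} Y. Tsutsumi (1987) $L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups \emph{Funkcial. Ekvac.} \textbf{30} 115--125

\end{thebibliography}
\end{document}
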